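\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\PQSym{\mathbf{PQSym}}
\def\F{\mathbf{F}}
\def\G{\mathbf{G}}
\def\pa{\mathbf{a}}
\def\pb{\mathbf{b}}
\def\pc{\mathbf{c}}
\def\K{\mathbb{K}}
\def\PF{\mathrm{PF}}
\def\Park{\operatorname{Park}}
\def\Id{\mathrm{Id}}
\def\co{\mathrm{co}}
\def\shuffle{\mathbin{\sqcup\mkern-3mu\sqcup}}
\def\DL{\Delta_{\ll}}
\def\DR{\Delta_{\gg}}
\def\bt{\mathbin{\beta}}

\title[Hopf modules and parking functions]{Hopf modules and the structure\\
of the Hopf algebra of parking functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the structure theorem of Novelli and Thibon for the
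Hopf algebra of parking functions: it is a bidendriform bialgebra, it is free,
cofree and self-dual, its totally primitive elements generate it freely as a
dendriform algebra, and its primitive Lie algebra is free.
Foissy's rigidity theorem, on which the original proof depends, is reproved
along the way. The bidendriform axioms say that the augmentation ideal is a
Hopf module in three ways, and all the assertions follow from one elementary
lemma on such modules.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

Several of the best known combinatorial Hopf algebras are at the same time
free, cofree and self-dual. This is the case for the algebra of permutations
\cite{MR} and for that of planar binary trees \cite{LR}. For permutations,
self-duality is visible on the basis, since it comes from inversion. For
parking functions, the explanations available are algebraic.

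The Hopf algebra $\PQSym$ of parking functions is due to Novelli and Thibon,
who determined its structure in \cite[Theorem~3.6 and its corollaries]{NT}.
Their result is that $\PQSym$ and $\PQSym^*$ are bidendriform bialgebras,
isomorphic to each other, free as algebras and cofree as coalgebras, free as
dendriform algebras on their totally primitive elements, and that their
primitive Lie algebras are free. They check the bidendriform axioms, and take
all the rest from the rigidity theorem of Foissy \cite{F07}. To prove that
theorem, Foissy shows that the totally primitive elements generate, constructs
half-coproducts on the free dendriform algebra, and determines the totally
primitive elements of the latter. Self-duality and the freeness of the Lie
algebra can then be transported from his work on decorated planar trees
\cite{F02}.

Other proofs of parts of the result have appeared since. Foissy has identified
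$\PQSym$ with an algebra of trees through a second rigidity theorem
\cite{F12b}. He has also shown that a free and cofree Hopf algebra is
self-dual, by building a pairing degree by degree \cite{F12}, and that a free
bialgebra has a free primitive Lie algebra, by reduction to the Shirshov--Witt
theorem \cite{F23}. Yu and Zhou \cite{YZ} prove more generally that freeness
passes to coideal subalgebras, using Cohn's weak algorithm and a relative
Poincar\'e--Birkhoff--Witt theorem. These last three results take freeness as
a hypothesis, and do not involve the dendriform operations. As for the
operadic rigidity theorems \cite{Lod,LMW,BDO}, applying them to a given set of
axioms requires an isomorphism between the free algebra and the cofree
coalgebra, which is here the main difficulty.

Our purpose is to obtain the whole result from a single classical lemma, which
says that graded Hopf modules are free \cite{MM,LS}. Once the four
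compatibility relations of a bidendriform bialgebra $H$ are written as one
formula, they display three Hopf module structures on its augmentation ideal.
Two of them show that the totally primitive elements generate $H$, and count
them. Dendriform freeness follows by comparing dimensions, and self-duality by
sending generators to generators. The third one gives the freeness of the
algebra and of its primitive Lie algebra. No trees are needed, no coproduct or
pairing has to be constructed, and the Shirshov--Witt theorem is not used. We
prove the lemma as well, so that the only result quoted in the proof is
Friedrichs' criterion for Lie polynomials.

Some ingredients have close antecedents. The reading of the dendriform axioms
in terms of bimodules is recalled in \cite{F07}. Iterated half-products of
primitive elements, which Proposition~\ref{dec} treats one factor at a time,
are used by Ronco \cite{Ron} and by Foissy \cite{F07}. Hopf modules underlie
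\cite{LMW}, but over a monad, whereas ours are ordinary Hopf modules over $H$
itself. The use of a module basis containing $1$ to pass freeness to a
subalgebra is found in \cite{YZ}.

\smallskip
The article is organized in the following way. Section~\ref{prelim} contains
what we need about parkization, the bidendriform axioms and Hopf modules. In
Section~\ref{pqsym}, we construct $\PQSym$ and verify the axioms.
Section~\ref{struct} gives the structure of graded bidendriform bialgebras,
and ends with the theorem of Novelli and Thibon (Theorem~\ref{main}).

\section{Preliminaries}
\label{prelim}

\subsection{Notations}

The field $\K$ is arbitrary, except in the statements on Lie algebras, where
it has characteristic $0$, as it does throughout \cite{NT}. A graded space
$V=\bigoplus_{n\ge0}V_n$ always has finite-dimensional components. We write
$V(t)$ for its Hilbert series, $V_+$ for its part of positive degree, and
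$V^*$ for its graded dual. Bialgebras are graded and connected, hence are Hopf
algebras. The counit is $\varepsilon$, and $\Delta x=\sum x_1\otimes x_2$.

Words are on the alphabet $\{1,2,\ldots\}$. The word $w[k]$ results from
adding $k$ to all the letters of $w$. The shuffle is denoted by $\shuffle$,
and the shifted shuffle is $u\Cup v=u\shuffle v[\,|u|\,]$. We call
\emph{summit} of a nonempty word the rightmost occurrence of its greatest
letter.

\subsection{Parking functions}

We shall use the description of parking functions by cars \cite{KW}. Let the
letters of a word $w$ enter, from left to right, a street with places
$1,2,\ldots$, a letter $c$ taking the first free place $\ge c$. Let $O(w)$ be
the set of places occupied at the end. It contains every place tried by a car,
and in particular every letter of $w$. The word $w$ is a \emph{parking
function} of length $n$, written $w\in\PF_n$, if $O(w)=\{1,\ldots,n\}$. As is
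well known, $|\PF_n|=(n+1)^{n-1}$.

\begin{definition}
The parkization $\Park(w)$ is obtained by replacing each letter of $w$ by its
rank in $O(w)$.
\end{definition}

For example, $O(73397)=\{3,4,7,8,9\}$, so that $\Park(73397)=31153$.

Parkization preserves equalities and inequalities between letters, hence also
the position of the summit. For any set $S\supseteq O(w)$ of places, let $w^S$
be obtained by replacing each letter by its rank in $S$. Deleting places that
no car tries has no effect on the process. Therefore $O(w^S)$ consists of the
ranks in $S$ of the elements of $O(w)$. This shows that $\Park(w)$ is a
parking function, and that
\begin{equation}\label{delete}
\Park(w^S)=\Park(w).
\end{equation}

These notions agree with those of \cite{NT}. Indeed, let $d$ be the first
place outside $O(w)$. No car passes $d$, so $w$ has exactly $d-1$ letters
$\le d$, while for $i<d$ the places $1,\ldots,i$ are taken by letters $\le i$.
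Thus $d$ is the least $i$ such that $w$ has fewer than $i$ letters $\le i$. In
\cite{NT}, parking functions are the words for which $d=|w|+1$, and
parkization consists in decrementing the letters greater than $d$ until this
holds. By (\ref{delete}), such a step does not change $\Park(w)$.

\begin{lemma}\label{park}
{\rm(i)} If $w=uv$ and $\Park(w)=u'v'$ with $|u'|=|u|$, then
$\Park(u')=\Park(u)$ and $\Park(v')=\Park(v)$.

{\rm(ii)} If $u$ is a factor of an element of $\PF_k$ and $v$ is any word,
$\Park$ maps $u\shuffle v[k]$ term by term onto $\Park(u)\Cup\Park(v)$.
\end{lemma}

\begin{proof}
If $u$ is a subword of $w$, then $O(u)\subseteq O(w)$. This is seen by
induction along $w$: when the same car enters two streets with occupied sets
$O\subseteq O'$, the place it takes in the first one either belongs to $O'$ or
is the place it takes in the second one. So (i) is (\ref{delete}), applied to
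$u$ and $v$ with $S=O(w)$.

In (ii), we have $O(u)\subseteq\{1,\ldots,k\}$, so that the cars of $u$ and
those of $v[k]$ never meet. Any shuffle therefore occupies
$O(u)\cup(O(v)+k)$, and it remains to take ranks in this set.
\end{proof}

\subsection{Bidendriform bialgebras}

Let $H$ be a bialgebra with two graded bilinear operations $\ll$, $\gg$ and
two graded linear maps $\DL:H\to H_+\otimes H$, $\DR:H\to H\otimes H_+$, such
that, for $x,y\in H_+$ and $h\in H$,
\begin{gather}
xy=(x\ll y)+(x\gg y),\qquad \Delta x=\DL x+\DR x,\\
x\ll1=x=1\gg x,\qquad 1\ll h=0=h\gg1.\label{unit}
\end{gather}
Note that the term $x\otimes1$ of $\Delta x$ belongs to $\DL x$, and the term
$1\otimes x$ to $\DR x$. For $\alpha\in\{\ll,\gg\}$, we write
$\Delta_\alpha y=\sum y_1^\alpha\otimes y_2^\alpha$.

\begin{definition}[\cite{F07}]\label{bidend}
$H$ is a bidendriform bialgebra if
\begin{itemize}
\item[(B1)] $H_+$ is an $H$-bimodule, with left action $\gg$ and right action
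$\ll$;
\item[(B2)] $H_+$ is an $H$-bicomodule, with left coaction $\DR$ and right
coaction $\DL$;
\item[(B3)] for $x,y\in H_+$ and $\alpha,\beta\in\{\ll,\gg\}$,
\begin{equation}\label{compat}
\Delta_\alpha(x\bt y)\equiv
\sum x_1y_1^\alpha\otimes(x_2\bt y_2^\alpha)\pmod{H\otimes1}.
\end{equation}
\end{itemize}
\end{definition}

This is the usual definition, with the unit terms included in the
half-coproducts. Condition (B1) consists of the three dendriform relations
\begin{equation}\label{dend}
\begin{gathered}
(x\ll y)\ll z=x\ll(yz),\qquad (x\gg y)\ll z=x\gg(y\ll z),\\
(xy)\gg z=x\gg(y\gg z),
\end{gathered}
\end{equation}
and (B2) of their transposes. In (\ref{compat}), the components in
$1\otimes H$ always agree. With a bar or primes denoting components in
$H_+\otimes H_+$, the rest expands into the four relations of \cite{F07,NT}:
\begin{align*}
\overline\Delta_\gg(x{\gg}y)&=x'y'_\gg\otimes x''{\gg}y''_\gg
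 +y'_\gg\otimes x{\gg}y''_\gg+xy'_\gg\otimes y''_\gg
 +x'\otimes x''{\gg}y+x\otimes y,\\
\overline\Delta_\gg(x{\ll}y)&=x'y'_\gg\otimes x''{\ll}y''_\gg
 +y'_\gg\otimes x{\ll}y''_\gg+x'\otimes x''{\ll}y,\\
\overline\Delta_\ll(x{\gg}y)&=x'y'_\ll\otimes x''{\gg}y''_\ll
 +y'_\ll\otimes x{\gg}y''_\ll+xy'_\ll\otimes y''_\ll,\\
\overline\Delta_\ll(x{\ll}y)&=x'y'_\ll\otimes x''{\ll}y''_\ll
 +y'_\ll\otimes x{\ll}y''_\ll+x'y\otimes x''+y\otimes x.
\end{align*}
We shall have no use for these expansions.

The dual $H^*$ is again bidendriform. Indeed, transposition exchanges (B1) and
(B2). If $\mu$, $\mu_\beta$ are the products and $\sigma$ is the flip, (B3)
says that
\begin{equation}
\Delta_\alpha\mu_\beta\quad\text{and}\quad
(\mu\otimes\mu_\beta)(\Id\otimes\sigma\otimes\Id)(\Delta\otimes\Delta_\alpha)
\end{equation}
have the same component $H_+\otimes H_+\to H_+\otimes H_+$, and transposing
this only exchanges $\alpha$ and $\beta$.

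\subsection{Hopf modules}

Let $H$ be any bialgebra and $U$ a graded sub-bialgebra. A \emph{$(U,H)$-Hopf
module} is a graded left $U$-module $M$ with a graded coaction
$\rho:M\to H\otimes M$, written $\rho(m)=\sum m_{-1}\otimes m_0$, such that
\begin{equation}
\rho(u\cdot m)=\sum u_1m_{-1}\otimes u_2\cdot m_0 .
\end{equation}
Its space of \emph{coinvariants} is $M^\co=\{m\mid\rho(m)=1\otimes m\}$. The
following lemma is classical: the first part is the argument of Milnor and
Moore \cite{MM}, and the second one is the fundamental theorem of Hopf modules
\cite{LS}.

\begin{lemma}\label{hopf}
{\rm(i)} For any graded complement $N$ of $U_+\cdot M$ in $M$, the action
$f:U\otimes N\to M$ is bijective.

{\rm(ii)} If $U=H$, then $M^\co$ is such a complement.
\end{lemma}

\begin{proof}
The map $f$ is onto, by induction on the degree. Let $q:M\to N$ be the
projection along $U_+\cdot M$, and let $g=(\Id\otimes q)\rho$. Since
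$q(u\cdot m)=\varepsilon(u)q(m)$, we have for homogeneous $n\in N$
\begin{equation}
gf(u\otimes n)=\sum un_{-1}\otimes q(n_0)=u\otimes n+\cdots,
\end{equation}
where the omitted terms have a second factor of degree less than that of $n$.
Hence $gf$ is injective, which proves (i).

If $U=H$, then $gf$ is an injective graded endomorphism of $H\otimes N$, so
$g$ is bijective. By coassociativity,
$(\Id\otimes g)\rho=(\Delta\otimes\Id)g$. Thus $g$ maps $M^\co$ bijectively
onto the coinvariants of $H\otimes N$, that is, onto $1\otimes N$. As
$g(m)=1\otimes q(m)$ on $M^\co$, the restriction $q:M^\co\to N$ is bijective.
\end{proof}

Replacing $H$ by the bialgebra with the opposite product, we get the same
statement for a right action satisfying
$\rho(m\cdot u)=\sum m_{-1}u_1\otimes m_0\cdot u_2$.

\section{The Hopf algebra of parking functions}
\label{pqsym}

\subsection{The operations of $\PQSym$}

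The space $\PQSym$ has a basis $(\F_\pa)$ indexed by parking functions and is
graded by length. It is convenient to set $\F_w:=\F_{\Park(w)}$ for an
arbitrary word $w$. Following \cite{NT}, let
\begin{equation}\label{ops}
\F_\pa\F_\pb=\sum_{w\in\pa\Cup\pb}\F_w,\qquad
\Delta\F_\pa=\sum_{\pa=uv}\F_u\otimes\F_v .
\end{equation}
The half-product $\F_\pa\ll\F_\pb$ (resp. $\F_\pa\gg\F_\pb$) retains the words
$w$ whose last letter comes from $\pa$ (resp. from $\pb$). The half-coproduct
$\DL\F_\pa$ (resp. $\DR\F_\pa$) retains the factorizations in which the summit
of $\pa$ lies in $u$ (resp. in $v$). The empty word has neither last letter
nor summit, so that (\ref{unit}) holds and $\DL1=\DR1=0$.

For example,
\begin{gather}
\F_{11}\ll\F_1=\F_{131}+\F_{311},\qquad \F_{11}\gg\F_1=\F_{113},\\
\DL\F_{221}=\F_{11}\otimes\F_1+\F_{221}\otimes1,\qquad
\DR\F_{221}=1\otimes\F_{221}+\F_1\otimes\F_{21}.
\end{gather}

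The transposes of these four operations, written on the dual basis $(\G_\pa)$,
are those by which \cite[Theorem~3.6]{NT} defines the bidendriform structure
of $\PQSym^*$.

\subsection{The bidendriform axioms}

\begin{theorem}\label{axioms}
$\PQSym$ and $\PQSym^*$ are bidendriform bialgebras.
\end{theorem}

\begin{proof}
It is enough to treat $\PQSym$. Both bracketings of $\F_\pa\F_\pb\F_\pc$ give
the sum over the shuffles of the three shifted words. In the three relations
(\ref{dend}), both sides retain the shuffles whose last letter comes from
$\pa$, from $\pb$, and from $\pc$, respectively. This gives associativity and
(B1).

By Lemma~\ref{park}(i), both iterations of $\Delta$ send $\F_\pa$ to
$\sum_{\pa=uvw}\F_u\otimes\F_v\otimes\F_w$. The summit of $\pa$ is the summit
of any factor containing it. So in the three relations of (B2), both sides
retain the terms in which it lies in $u$, in $v$, and in $w$, respectively.

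Let $k=|\pa|$. Choosing $w\in\pa\Cup\pb$ and a factorization $w=w_1w_2$
amounts to choosing factorizations $\pa=u_1u_2$, $\pb=v_1v_2$, and shuffles
$w_i\in u_i\shuffle v_i[k]$. Summing over $w_1$ and $w_2$ by means of
Lemma~\ref{park}(ii), we get
\begin{equation}\label{bialg}
\Delta(\F_\pa\F_\pb)=\sum_{\pa=u_1u_2,\ \pb=v_1v_2}
\F_{u_1}\F_{v_1}\otimes\F_{u_2}\F_{v_2},
\end{equation}
so that $\PQSym$ is a bialgebra. Suppose now that $\pa$ and $\pb$ are
nonempty. The summit of $w$ is that of $\pb[k]$, so it lies in $w_i$ exactly
when the summit of $\pb$ lies in $v_i$. The last letter of $w$ is that of
$w_2$, unless $w_2$ is empty, and (\ref{compat}) disregards these terms.
Sorting the terms of (\ref{bialg}) by these two criteria gives (\ref{compat})
for all $\alpha$ and $\beta$.
\end{proof}

\section{The structure of bidendriform bialgebras}
\label{struct}

Let $H$ be a bidendriform bialgebra. Consider the graded subspaces of $H_+$
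\begin{equation}
P=\{x\mid\Delta x=x\otimes1+1\otimes x\},\quad
L=\{x\mid\DR x=1\otimes x\},\quad T=P\cap L .
\end{equation}
Thus $P$ is the primitive Lie algebra, and $T$ is the space of \emph{totally
primitive} elements, that is, the common kernel of $\overline\Delta_\ll$ and
$\overline\Delta_\gg$.

\subsection{Three Hopf modules}

Let $\rho(x)=\Delta x-x\otimes1=\sum x_{-1}\otimes x_0$. This is the left
coaction on $H_+$ obtained by identifying it with the quotient comodule
$H/\K1$. For $h\in H$ and $x\in H_+$, we have
\begin{align}
\DR(h\gg x)&=\sum h_1x_1^\gg\otimes(h_2\gg x_2^\gg),\label{m1}\\
\rho(x\ll h)&=\sum x_{-1}h_1\otimes(x_0\ll h_2),\label{m2}\\
\DR(hx)&=\sum h_1x_1^\gg\otimes h_2x_2^\gg.\label{m3}
\end{align}
These are trivial for $h=1$. For $h\in H_+$, the first one is (\ref{compat})
with $\alpha=\beta={\gg}$. The second one is its sum over $\alpha$ with
$\beta={\ll}$, taking into account that $1\ll H=0$. The third one is its sum
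over $\beta$ with $\alpha={\gg}$. The congruences are equalities because all
terms lie in $H\otimes H_+$.

Each of these identities says that $H_+$ is a Hopf module.

\subsection{Totally primitive elements}

\begin{proposition}\label{dec}
The maps ${\gg}:H\otimes L\to H_+$ and ${\ll}:P\otimes H\to H_+$ are
bijective, and
\begin{equation}\label{LT}
L=T\oplus(P\ll L).
\end{equation}
\end{proposition}

\begin{proof}
The two bijections are Lemma~\ref{hopf} for the Hopf modules (\ref{m1}) and
(\ref{m2}), whose coinvariants are $L$ and $P$.

For $p\in P$ and $y\in L$, Equation~(\ref{compat}) reduces to
$\DR(p\ll y)=1\otimes(p\ll y)$. Hence $L$ contains $T+(P\ll L)$, and this sum
is direct by the second bijection.

Conversely, let $x\in L$. By (B2),
\begin{equation}
(\DR\otimes\Id)\DL x=(\Id\otimes\DL)\DR x=1\otimes\DL x,
\end{equation}
so that $\DL x\in L\otimes H$, and
\begin{equation}\label{inL}
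\rho(x)-1\otimes x=\DL x-x\otimes1\in L\otimes H_+ .
\end{equation}
Write $x=p+\sum_i(p_i\ll y_i)$, with $p\in P$, $y_i\in H_+$, and linearly
independent $p_i\in P$. Let $\pi:H_+\to P$ be the projection along
$P\ll H_+$. By (\ref{m2}), $(\Id\otimes\pi)\rho(p_i\ll y_i)=y_i\otimes p_i$.
Applying $\Id\otimes\pi$ to (\ref{inL}), we thus find
$\sum_i y_i\otimes p_i\in L\otimes P$. So all the $y_i$ lie in $L$. Then $p$
lies in $L$ too, that is, $p\in T$.
\end{proof}

For example, in degree $2$ of $\PQSym$, the spaces $T$, $P\ll L$ and
$H_+\gg L$ are respectively spanned by
\begin{equation}
\F_{12}-\F_{11},\qquad \F_1\ll\F_1=\F_{21},\qquad \F_1\gg\F_1=\F_{12}.
\end{equation}

\begin{theorem}[\cite{F07}]\label{rigid}
$H_+$ is the free dendriform algebra on $T$, and
\begin{equation}\label{series}
T(t)=\frac{H(t)-1}{H(t)^2}.
\end{equation}
\end{theorem}

\begin{proof}
Proposition~\ref{dec} gives $L(t)=P(t)=1-1/H(t)$ and $T(t)=L(t)(1-P(t))$,
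whence (\ref{series}). It also gives $H_+=T+(P\ll L)+(H_+\gg L)$, so that $T$
generates the dendriform algebra $H_+$, by induction on the degree.

Let $E_+$ be the free dendriform algebra on the graded space $T$, and
$E=\K\oplus E_+$. The subspace $E\gg T\ll E$ is a sub-bimodule of $E_+$
containing $T$. It is thus stable under both half-products, and equals $E_+$.
Hence, coefficientwise,
\begin{equation}
E(t)\le1+T(t)E(t)^2,\qquad\text{whereas}\qquad H(t)=1+T(t)H(t)^2 .
\end{equation}
As $T_0=0$, induction on $n$ yields $\dim E_n\le\dim H_n$. The surjection
$E_+\to H_+$ is therefore bijective.
\end{proof}

\subsection{Self-duality}

\begin{corollary}\label{dual}
Two bidendriform bialgebras $H$ and $H'$ with the same Hilbert series are
isomorphic. In particular, $H\simeq H^*$ as graded bidendriform bialgebras,
and hence as Hopf algebras.
\end{corollary}

\begin{proof}
By (\ref{series}), there is a graded linear bijection $T\to T'$. By
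Theorem~\ref{rigid}, it extends to a dendriform isomorphism
$\varphi:H_+\to H'_+$, and we set $\varphi(1)=1$. The elements $x\in H_+$ such
that
\begin{equation}
\Delta_\alpha\varphi(x)=(\varphi\otimes\varphi)\Delta_\alpha x
\qquad\text{for both values of $\alpha$}
\end{equation}
form a subspace containing $T$. The components of the two sides in
$H'\otimes1$ agree for every $x$, so (\ref{compat}) shows that this subspace
is stable under $\ll$ and $\gg$. It is therefore the whole of $H_+$.
\end{proof}

For example, the choice $\F_1\mapsto\G_1$, $\F_{12}-\F_{11}\mapsto\G_{11}$
leads to
\begin{equation}
\varphi(\F_{11})=\G_{12},\qquad \varphi(\F_{12})=\G_{11}+\G_{12},\qquad
\varphi(\F_{21})=\G_{21}.
\end{equation}

\subsection{Free generators and the primitive Lie algebra}

It remains to use the third Hopf module.

\begin{proposition}\label{free}
Any graded sub-bialgebra $U$ of $H$ is freely generated, as an associative
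algebra, by any graded complement $W$ of $U_+^2$ in $U_+$.
\end{proposition}

\begin{proof}
With its product and coproduct, $H$ is a $(U,H)$-Hopf module. Let $N$ be a
graded complement of $U_+H$ in $H_+$. Lemma~\ref{hopf}(i), applied to
$\K\oplus N$, gives $H=U\oplus UN$ and $UN=N\oplus U_+N$. Hence
\begin{equation}
H_+=U_+\oplus UN,\qquad U_+H_+=U_+^2\oplus U_+N,
\end{equation}
and $W\oplus N$ is a complement of $U_+H_+$ in $H_+$. By (\ref{m3}),
Lemma~\ref{hopf}(i) also applies to $H_+$, so that the product
$U\otimes(W\oplus N)\to U_+\oplus UN$ is bijective. It respects the two direct
sums, so $U\otimes W\to U_+$ is bijective. Iterating
$U\simeq\K\oplus(U\otimes W)$, we see that the product
$\bigoplus_{r\ge0}W^{\otimes r}\to U$ is bijective.
\end{proof}

Recall Friedrichs' criterion \cite[Theorem~1.4]{Re}: in characteristic $0$, if
the free associative algebra on $W$ is given the coproduct making $W$
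primitive, its primitive elements form the free Lie algebra on $W$.

\begin{corollary}\label{lie}
$H$ is free as an algebra and cofree as a connected coalgebra. In
characteristic $0$, the Lie algebra $P$ is free.
\end{corollary}

\begin{proof}
Taking $U=H$ shows that $H$ is a tensor algebra on a graded space. So is
$H^*$, hence $H$ is a tensor coalgebra.

Now take for $U$ the subalgebra generated by $P$. It is a graded
sub-bialgebra, whose space of primitive elements is $P$. Since
$U_+=P+U_+^2$, we can choose $W$ inside $P$, and Friedrichs' criterion
applies.
\end{proof}

\subsection{The case of $\PQSym$}

By Theorem~\ref{axioms}, we may apply Theorem~\ref{rigid} and
Corollaries~\ref{dual} and~\ref{lie} to $\PQSym$ and to its dual. Their
Hilbert series is $PF(t)=\sum_{n\ge0}(n+1)^{n-1}t^n$, and we have proved:

\begin{theorem}[\cite{NT}]\label{main}
$\PQSym$ and $\PQSym^*$ are isomorphic bidendriform bialgebras. In particular,
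$\PQSym$ is a self-dual Hopf algebra. It is free as an algebra and cofree as a
coalgebra, and in characteristic $0$ its primitive Lie algebra is free. As a
dendriform algebra, it is freely generated by its totally primitive elements,
whose Hilbert series is
\begin{equation}
\frac{PF(t)-1}{PF(t)^2}
=t+t^2+7\,t^3+66\,t^4+786\,t^5+11\,278\,t^6+\cdots .
\end{equation}
\end{theorem}

\end{document}
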